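\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[width=6.4in,height=8.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Common zeros for arbitrary singular metrics]
{Limit distributions of common zeros for arbitrary singular metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the common zeros of random sections of powers of positively curved
singular Hermitian line bundles, with no restriction on the singularities.
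For strictly positive curvature, the zeros that stay away from the poles always
equidistribute to the non-pluripolar product of the curvature currents.
The other zeros can behave arbitrarily. On an ample line bundle, any weak limits
of normalized complete intersections, chosen independently in each codimension
$m\geq2$, are the almost sure limits for one fixed positively curved metric with
zero Lelong numbers, and any continuum of such data is a cluster set.
On projective space, the limit distributions of mass one in codimension
$m\geq 2$ are exactly the weak limits of normalized effective algebraic cycles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

By a theorem of Shiffman and Zelditch \cite{SZ99}, the zero divisor of a random
section of a high power of a positive line bundle is distributed like the
curvature form. Dinh and Sibony \cite{DS06} showed that the common zeros of several
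sections follow the powers of this form; see also \cite{Sh08}, and \cite{Guo26}
for the fluctuations.

For one section the theory extends to all singular metrics with strictly positive
curvature current \cite{BCM20,CM15}. In higher codimension, the results of
\cite{CM13,CM15,CMN16,CMN18,DMM16} require some regularity. In particular, Coman,
Marinescu and Nguy\^en \cite{CMN16} obtain the wedge product of the curvature
currents as the limit when the metrics are continuous outside analytic sets in
general position. This leaves two questions. Does a limit exist for every metric?
Which currents can be limits?

We answer both. One part of the zero set always equidistributes. The remaining
part need not converge, and when it does, its limit can be any current that is
approximable by complete intersections at all.

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n$,
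and $dd^c=\frac i\pi\partial\overline\partial$. The mass of a positive
$(m,m)$-current $R$ is $\|R\|=\int_XR\wedge\omega^{n-m}$. Consider singular
Hermitian line bundles $(L_k,h_k)$, $1\leq k\leq m\leq n$, with curvature currents
$T_k=c_1(L_k,h_k)\geq0$. Write $h_k=h_k^0e^{-2\varphi_k}$, where $h_k^0$ is smooth
and $\varphi_k\leq0$ is quasi-plurisubharmonic (qpsh). The space
$$H^0_{(2)}(X,L_k^p)=H^0\big(X,L_k^p\otimes\mI(h_k^p)\big),$$
where $\mI$ denotes the multiplier ideal, carries the norm
$\|S\|^2=\int_X|S|^2_{h_k^p}\,\omega^n$. Let $\bfs_p=(s_{p1},\ldots,s_{pm})$ consist
of independent standard complex Gaussian vectors of these spaces. As far as zeros
are concerned, this is the same as using the Fubini-Study volumes, as in \cite{CMN16}.

The base loci of these spaces may intersect improperly. Let $B_p$ be their union.
We let $[\bfs_p=0]$ be the current of integration over
$$\{s_{p1}=\ldots=s_{pm}=0\}\setminus B_p\,,$$
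which is almost surely empty or smooth of codimension $m$. Thus, unlike in
\cite{CMN16}, the fixed part of the intersection is discarded. If the $T_k$ have
zero Lelong numbers, all sections are $L^2$ by Skoda's theorem. If in addition the
$L_k$ are ample, then $B_p=\emptyset$ for large $p$ and nothing is discarded.

We begin with what holds for all metrics. Recall the non-pluripolar product
$\langle T_1\wedge\ldots\wedge T_m\rangle$ of \cite{BT87,BEGZ10}, a positive closed
current which does not charge pluripolar sets.

\begin{theorem}\label{T:direct}
Assume that $T_k\geq\eps\omega$ for some $\eps>0$ and all $k$. Set
$\varphi=\varphi_1+\ldots+\varphi_m$ and $T=\langle T_1\wedge\ldots\wedge T_m\rangle$.
There is a number $\mu\geq\|T\|$, depending only on $\omega$, the bundles $L_k$ and
the ideals $\mI(h_k^p)$, such that almost surely:
\\[2pt]
(a) for every continuous function $\chi$ on $[-\infty,0]$ with $\chi(-\infty)=0$,
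$$\frac1{p^m}\,\chi(\varphi)\,[\bfs_p=0]\to\chi(\varphi)\,T
\quad\text{weakly as }p\to\infty;$$
(b) every cluster value of $p^{-m}[\bfs_p=0]$ has the form $T+R$, where $R$ is a
positive closed current of mass $\mu-\|T\|$.

In particular, $p^{-m}[\bfs_p=0]\to T$ almost surely if and only if $\mu=\|T\|$.
\end{theorem}

The number $\mu$ is the limit of intersection numbers given in Lemma \ref{L:mass}.
Volumes of this kind were studied by Cao \cite{Cao14} and compared with
non-pluripolar masses by Darvas and Xia \cite{DX24}; we do not use their results.
Theorem \ref{T:direct} follows from standard pluripotential theory and a variance
bound for non-smooth test forms.

Our main concern is the mass $\mu-\|T\|$ that escapes towards the poles. Let $L$ be
ample and $\omega\in c_1(L)$.

\begin{definition}\label{D:K}
For $1\leq m\leq n$, let $\K_m$ be the weak closure of the set of currents
$$N^{-m}[f_1=\ldots=f_m=0],$$
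where $N\geq1$, the sections $f_1,\ldots,f_m\in H^0(X,L^N)$ have a common zero set of
codimension $m$, and multiplicities are counted.
\end{definition}

We shall see that $\K_m$ is compact and convex, and that $\K_n$ consists of all
positive measures of mass $\int_X\omega^n$. Given one metric $h$ on $L$, take
independent Gaussian sections $s_{p1},\ldots,s_{pn}$ of $H^0_{(2)}(X,L^p)$ and set
$$Z_p^m=p^{-m}[s_{p1}=\ldots=s_{pm}=0],\qquad1\leq m\leq n.$$
If $h$ has zero Lelong numbers, all cluster values of $Z_p^m$ lie in $\K_m$ by
definition. The central result of the paper says that limits obey no other restriction.

\begin{theorem}\label{T:inverse}
Let $L$ be an ample line bundle on $X$, $n\geq2$, and $\omega\in c_1(L)$.
\\[2pt]
(a) Let $\mathcal C\subset\K_2\times\ldots\times\K_n$ be nonempty, compact and
connected, and let $\mathcal U\subset\K_1$ be nonempty and open. There is a
positively curved singular metric $h$ on $L$, with zero Lelong numbers and
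$c_1(L,h)\in\mathcal U$, such that almost surely $Z_p^1\to c_1(L,h)$ and the set of
cluster values of $(Z_p^2,\ldots,Z_p^n)$ is exactly $\mathcal C$.
\\[2pt]
(b) For every $0<\eps<1$ there is a singular metric $h$ on $L$, with zero Lelong
numbers and $c_1(L,h)\geq\eps\omega$, such that almost surely none of the sequences
$\{Z_p^m\}_p$, $2\leq m\leq n$, converges.

In particular, for $m\geq2$, a current is the almost sure limit of $Z_p^m$ for some
positively curved metric with zero Lelong numbers if and only if it belongs to $\K_m$.
\end{theorem}

The metric does not depend on $p$, and when $\mathcal C$ is a point the whole
sequence converges. Part (b) shows that the regularity hypotheses of
\cite[Theorem 1.2]{CMN16} cannot be dropped, however one defines the product of
the curvature currents.

The proof uses the following fact, which says that the powers of a K\"ahler form
are independent of each other in the weak topology.

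\begin{theorem}\label{T:indep}
The tuples $(\theta,\theta^2,\ldots,\theta^n)$, where $\theta$ runs over the K\"ahler
forms in $c_1(L)$, form a dense subset of $\K_1\times\ldots\times\K_n$.
\end{theorem}

That the Monge-Amp\`ere operator is not weakly continuous goes back to Cegrell
\cite{Ceg83} and Lelong \cite{Le83}. Bedford asked what the resulting cluster sets
are \cite[Question 2]{DGZ16}. Theorem \ref{T:indep} answers the analogous question
on polarized manifolds, in all degrees at once. For isolated singularities, the
failure of Bergman approximation to capture residual Monge-Amp\`ere masses was shown
in \cite{Li24}, and in \cite{LX26} with zero Lelong number. These results concern
the mass at one point, in a situation where the measures themselves converge.

On projective space we can identify $\K_m$ in every codimension.

\begin{theorem}\label{T:Pn}
For $(X,L)=(\P^n,\mathcal O(1))$, the set $\K_m$ is the closed convex hull of the
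currents $[V]/\deg V$, where $V$ runs over all irreducible subvarieties of codimension $m$.
Hence, for $m\geq2$ and a positive closed $(m,m)$-current $R$ of mass $1$, the
following are equivalent:
\\[2pt]
(i) $R$ is a weak limit of effective algebraic cycles with real coefficients;
\\[2pt]
(ii) $R$ is a weak limit of $m$-th powers of K\"ahler forms in $c_1(\mathcal O(1))$;
\\[2pt]
(iii) $Z_p^m\to R$ almost surely, for some positively curved singular metric on $\mathcal O(1)$.
\end{theorem}

Approximation of currents by cycles is a problem of Demailly \cite{D82}; see
\cite{AB19,BH17} for counterexamples on toric varieties. Random complete
intersections were used in \cite{CM13,CM15,CMN18} to approximate wedge products of
$(1,1)$-currents. By Theorem \ref{T:Pn}, on $\P^n$ this method reaches every
approximable current. We do not discuss which currents satisfy (i). We also leave
open whether a cluster set can be disconnected.

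The estimates for Bergman kernels and for fluctuations are collected in Section
\ref{S:Berg}, and Theorem \ref{T:direct} is deduced in Section \ref{S:direct}.
Section \ref{S:powers} contains Theorem \ref{T:indep} and the basic modification of
a K\"ahler form. Iterating it gives Theorem \ref{T:inverse} in Section
\ref{S:inverse}. Section \ref{S:Pn} treats projective space and ends with examples.

\section{Bergman potentials and fluctuations of common zeros}\label{S:Berg}

This section reduces the study of random zeros to that of Fubini-Study currents.
Let $h^0$ be a smooth metric on a line bundle $L$ and let $h=h^0e^{-2\varphi}$ with
$\varphi$ qpsh. Pointwise norms are taken with respect to powers of $h^0$ unless
indicated otherwise. For an orthonormal basis $\{S_j\}$ of $H^0_{(2)}(X,L^p)$ set
$$b_p(\varphi)=\frac1{2p}\log\sum_j|S_j|^2
=\sup\Big\{\frac1p\log|S|:\ \int_X|S|^2e^{-2p\varphi}\omega^n\leq1\Big\}.$$
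The Fubini-Study current is $\gamma_p=p\,(c_1(L,h^0)+dd^cb_p(\varphi))$. The second
formula shows that $b_p(\varphi)$ is nondecreasing in $\varphi$.

\begin{lemma}\label{L:Berg}
Let $\eps>0$. There are constants $C,r_0,p_0>0$, depending only on
$(X,\omega,L,h^0,\eps)$, such that if $c_1(L,h)\geq\eps\omega$, $p\geq p_0$ and
$0<r<r_0$, then for all $x\in X$
$$\varphi(x)-\frac Cp\leq b_p(\varphi)(x)\leq\sup_{B(x,r)}\varphi+Cr+\frac{C-n\log r}p\,.$$
\end{lemma}

\begin{proof}
These are Demailly's estimates \cite{D92}, in the form of \cite[Section 5]{CM15}.
We recall why the constants do not depend on $\varphi$. The upper bound is the
sub-mean value inequality. For the lower bound, assume $\varphi(x)>-\infty$ and let
$u$ be the psh weight of $h$ on a coordinate ball of fixed radius $\leq1$ centered
at $x$. The Ohsawa-Takegoshi theorem gives a holomorphic function $f$ on the ball
with $f(x)=e^{pu(x)}$ and $\int|f|^2e^{-2pu}\omega^n\leq C$.

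Let $\kappa$ be a cut-off function equal to $1$ on the ball of half the radius, and
$\eta=n\kappa\log|z-x|$. Once $p\eps$ exceeds a constant depending on $(X,\omega)$,
the metric induced by $h^pe^{-2\eta}$ and $\omega$ on $L^p\otimes K_X^{-1}$ has
curvature $\geq\omega$. So we can solve $\overline\partial g=f\,\overline\partial\kappa$
with $\int_X|g|^2_{h^p}e^{-2\eta}\omega^n\leq C$. Then $g(x)=0$, and the holomorphic
section $S=\kappa f-g$ satisfies $|S(x)|_{h^p}=1$ and $\|S\|\leq C$.
\end{proof}

Return to the bundles $(L_k,h_k)$, with Fubini-Study currents $\gamma_{k,p}$. These
are smooth outside $B_p$, and we define
$$G_p=\mathbf 1_{X\setminus B_p}\,\gamma_{1,p}\wedge\ldots\wedge\gamma_{m,p}\,.$$
The next estimate follows the method of \cite{Sh08,SZ99}. The additional feature is
the factor $\psi$, which need not be continuous.

\begin{proposition}\label{P:var}
Assume that the spaces $H^0_{(2)}(X,L_k^p)$ are nonzero. Then almost surely
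$\|[\bfs_p=0]\|=\|G_p\|\leq Cp^m$. If $\psi:X\to[0,1]$ is qpsh with
$dd^c\psi\geq-A\omega$, and $\phi$ is a smooth real $(n-m,n-m)$-form, then
$$\mathbb E\,\big|\langle[\bfs_p=0]-G_p,\psi\phi\rangle\big|^2
\leq C(1+A)^2\|\phi\|_{\Cc^2}^2\,p^{2m-2}.$$
The constant $C$ depends only on $(X,\omega,L_1,\ldots,L_m)$. Consequently, if the
spaces are nonzero for all large $p$, then $p^{-m}\psi\,([\bfs_p=0]-G_p)\to0$ weakly,
almost surely.
\end{proposition}

\begin{proof}
Let $\pi:Y\to X$ be a composition of blow-ups with smooth centers which is an
isomorphism over $X\setminus B_p$ and makes the base ideals principal. Let $E_k$ be
the fixed divisor of the $k$-th pulled-back system. After division by its equation,
an orthonormal basis becomes a family $\{\tilde S_{k,j}\}_j$ without common zeros, and
$s_{pk}$ becomes a section $\tilde s_k$. The Fubini-Study form $\sigma_k$ of this
family is smooth and semipositive, and
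\begin{equation}\label{e:class}
\{\sigma_k\}=p\,\pi^*c_1(L_k)-\{E_k\},\qquad G_p=\pi_*(\sigma_1\wedge\ldots\wedge\sigma_m).
\end{equation}
By Bertini's theorem, almost surely each $Y_k=\{\tilde s_1=\ldots=\tilde s_k=0\}$ is
a transversal intersection with no component in $\pi^{-1}(B_p)$. Thus
$[\bfs_p=0]=\pi_*[Y_m]$, and this current is cohomologous to $G_p$.

Choose $c>0$ with $c_1(L_k,h_k^0)\leq c\,\omega$ for all $k$. By \eqref{e:class},
$\int_Y\sigma_k\wedge\Omega\leq cp\int_Y\pi^*\omega\wedge\Omega$ whenever $\Omega$ is
a product of $n-1$ smooth closed semipositive $(1,1)$-forms. Hence for
$J\subset\{1,\ldots,m\}$,
\begin{equation}\label{e:massJ}
\int_Y\bigwedge_{k\in J}\sigma_k\wedge\pi^*\omega^{n-|J|}\leq(cp)^{|J|}\int_X\omega^n.
\end{equation}
This proves the first assertion.

By \cite{BK07}, $\psi$ is a decreasing limit of smooth $A\omega$-psh functions. In view
of Fatou's lemma we may therefore assume that $\psi$ is smooth and $0\leq\psi\leq2$.
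The closed form $\beta=(1+4A)\omega+dd^c(\psi+\psi^2/2)$ satisfies
$$\beta\geq(1+A)\omega+(A\omega+dd^c\psi)+d\psi\wedge d^c\psi.$$
Expanding $dd^c(\psi\phi)$, we get on each complex tangent subspace of dimension $n-m+1$
\begin{equation}\label{e:beta}
\pm\,dd^c(\psi\phi)\leq C\|\phi\|_{\Cc^2}\,\beta\wedge\omega^{n-m}.
\end{equation}
Set $\xi_k=|\tilde s_k|/(\sum_j|\tilde S_{k,j}|^2)^{1/2}$ and $Y_0=Y$. The
Poincar\'e-Lelong formula on $Y_{k-1}$ gives
\begin{gather*}
\langle[\bfs_p=0]-G_p,\psi\phi\rangle=\sum_{k=1}^m\int_Y\log\xi_k\,d\nu_k\,,\\
\nu_k=[Y_{k-1}]\wedge\sigma_{k+1}\wedge\ldots\wedge\sigma_m\wedge\pi^*dd^c(\psi\phi).
\end{gather*}
By \eqref{e:beta}, Stokes' theorem and \eqref{e:massJ}, the total variation of $\nu_k$
is at most $C(1+A)\|\phi\|_{\Cc^2}p^{m-1}$. The measure $\nu_k$ is independent of
$s_{pk}$. At each point of $Y$, $\xi_k$ is the modulus of a standard complex Gaussian
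variable, so $\mathbb E\,|\log\xi_k|^2$ is an absolute constant. The variance bound
follows from Minkowski's inequality, applied conditionally on $\nu_k$.

Since $\sum p^{-2}<\infty$, we obtain almost sure convergence on a countable dense set
of test forms. The mass bound extends it to all test forms.
\end{proof}

For smooth metrics with positive curvature, Lemma \ref{L:Berg} gives
$b_p(\varphi)\to\varphi$ uniformly, so the wedge products converge. Together with
Bertini's theorem, we recover the following known fact \cite{DS06,Sh08}.

\begin{corollary}\label{C:smooth}
Let $L$ be ample, let $\theta_1,\ldots,\theta_m\in c_1(L)$ be K\"ahler forms, and let
$H\subset X$ be a proper analytic subset. For large $p$ there are
$t_{p1},\ldots,t_{pm}\in H^0(X,L^p)$ such that, for each $k\leq m$, the intersection
$\{t_{p1}=\ldots=t_{pk}=0\}$ is transversal, has no component in $H$, and
$$p^{-k}[t_{p1}=\ldots=t_{pk}=0]\to\theta_1\wedge\ldots\wedge\theta_k\,.$$
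\end{corollary}

\section{Equidistribution away from the poles}\label{S:direct}

Here we work under the hypotheses of Theorem \ref{T:direct}. Note that $X$ is
projective, being K\"ahler and Moishezon. We need two lemmas on the currents $G_p$.

\begin{lemma}\label{L:mass}
The limit $\mu=\lim_{p\to\infty}p^{-m}\|G_p\|$ exists and depends only on $\omega$,
the bundles $L_k$ and the ideals $\mI(h_k^p)$.
\end{lemma}

\begin{proof}
By Siu's uniform global generation theorem \cite{Siu98}, there is an ample bundle $A$
such that $A\otimes F\otimes\mI(h_F)$ is globally generated for every positively
curved $(F,h_F)$. For large $p$ this applies to $F=L_k^p\otimes A^{-1}$. So the base
ideal of $H^0_{(2)}(X,L_k^p)$ is $\mI(h_k^p)$, and by \eqref{e:class} the number
$\|G_p\|$ depends only on the stated data.

Fix a large $q$ and write $p=aq+r$ with $0\leq r<q$. The subadditivity theorem
\cite{DEL00} gives $\mI(h_k^p)\subset\mI(h_k^q)^a$. On a common resolution for the
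levels $p$ and $q$ we thus have $E_{k,p}\geq aE_{k,q}$. Hence the class
$$\{a\sigma_{k,q}+cq\,\pi^*\omega\}-\{\sigma_{k,p}\}
=\{E_{k,p}-aE_{k,q}\}+\pi^*\{cq\,\omega-r\,c_1(L_k,h_k^0)\}$$
contains a positive current. Replacing the forms $\sigma_{k,p}$ one at a time and
using \eqref{e:massJ}, we get $\|G_p\|\leq a^m\|G_q\|+C_q\,p^{m-1}$. Therefore
$\limsup p^{-m}\|G_p\|\leq q^{-m}\|G_q\|$ for all large $q$, and the limit exists.
\end{proof}

\begin{lemma}\label{L:fine}
If $\chi$ is continuous on $[-\infty,0]$ and $\chi(-\infty)=0$, then
$p^{-m}\chi(\varphi)G_p\to\chi(\varphi)T$.
\end{lemma}

\begin{proof}
The masses being bounded, we may assume that $\chi$ vanishes near $-\infty$. On a
small ball write $c_1(L_k,h_k^0)=dd^cg_k$ with $g_k$ smooth and bounded, and put
$u_k=g_k+\varphi_k$, $u_{k,p}=g_k+b_p(\varphi_k)$. Since $\varphi_k\geq\varphi$, there
is $t$ such that $u_k>1-t$ on $\{\chi(\varphi)\neq0\}$ for all $k$. By Lemma
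\ref{L:Berg}, $u_{k,p}>-t$ on this set for large $p$. Set $v_k=\max(u_k,-t)$ and
$v_{k,p}=\max(u_{k,p},-t)$. Then
$$\chi(\varphi)T=\chi(\varphi)\bigwedge_{k=1}^mdd^cv_k\,,\qquad
p^{-m}\chi(\varphi)G_p=\chi(\varphi)\bigwedge_{k=1}^mdd^cv_{k,p}\,.$$
The first identity is the definition of the non-pluripolar product. The second holds
because $\bigcap_k\{u_{k,p}>-t\}$ is open and disjoint from $B_p$.

By Lemma \ref{L:Berg}, $v_k-C/p\leq v_{k,p}\leq(\sup_{q\geq p}v_{k,q})^*$, and the
right-hand side decreases to $v_k$. Thus the uniformly bounded psh functions
$v_{k,p}$ converge to $v_k$ in capacity. Their wedge products then converge weakly,
also after multiplication by a bounded quasi-continuous function
\cite[Theorem 4.26]{GZ17}. This applies to $\chi(\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:direct}]
The functions $e^{j\varphi}$, $j=1,2,\ldots$, are qpsh with values in $[0,1]$. By
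Proposition \ref{P:var} and Lemma \ref{L:fine}, almost surely (a) holds for all the
functions $\chi(t)=e^{jt}$. Their span is uniformly dense among the admissible $\chi$
by the Weierstrass theorem, and the masses are bounded. This proves (a).

Let $Z$ be a cluster value. By (a), $Z\geq\chi(\varphi)T$ whenever $0\leq\chi\leq1$.
As $T$ does not charge $\{\varphi=-\infty\}$, we get $Z\geq T$. Finally $\|Z\|=\mu$ by
Proposition \ref{P:var} and Lemma \ref{L:mass}.
\end{proof}

\section{Powers of K\"ahler forms and complete intersections}\label{S:powers}

From now on $L$ is ample, $\omega=c_1(L,h^0)$ and $v=\int_X\omega^n$. We write
$\theta_u=\theta+dd^cu$. The letter $C$ stands for constants that depend only on
$(X,\omega)$. The norm
$$\|R\|_{-2}=\sup\big\{|\langle R,\phi\rangle|:\ \|\phi\|_{\Cc^2}\leq1\big\}$$
induces the weak topology on sets of positive currents of bounded mass. All positive
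closed currents in $c_1(L)^m$ have mass $v$, so $\K_m$ is compact. It also follows
that a lower bound suffices to identify a limit:
\begin{equation}\label{e:M}
R\geq Q,\ \ R'\geq Q,\ \ Q\geq0,\ \ \|R\|=\|R'\|=v
\quad\Longrightarrow\quad\|R-R'\|_{-2}\leq C(v-\|Q\|).
\end{equation}

We use two facts from \cite[Chapter III, \S4 and \S8]{Dbook}. Let $f=(f_1,\ldots,f_l)$
be a holomorphic map whose zero set has codimension at least $k$. Then
$(dd^c\log|f|)^k$ is well defined, and it is the limit of $(dd^cu_j)^k$ for every
sequence of psh functions $u_j$ decreasing to $\log|f|$. If $l=k$, it equals
$[f_1=\ldots=f_k=0]$ (King's formula).

\subsection{Independence of the powers}

Let $\mathcal G_m$ be the closure of the set of tuples $(\theta,\ldots,\theta^m)$,
where $\theta\in c_1(L)$ is K\"ahler. By Corollary \ref{C:smooth},
$\mathcal G_m\subset\K_1\times\ldots\times\K_m$.

\begin{lemma}\label{L:flag}
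If the common zero set of $f_1,\ldots,f_m\in H^0(X,L^N)$ has codimension $m$, then
$\big(N^{-k}[f_1=\ldots=f_k=0]\big)_{1\leq k\leq m}\in\mathcal G_m$.
\end{lemma}

\begin{proof}
Since $L$ is ample, $\{f_1=\ldots=f_k=0\}$ has codimension $k$ for each $k\leq m$. For
positive $\tau_1,\ldots,\tau_{m+1}$ the form
$$\theta_\tau=\omega+\frac1{2N}\,dd^c\log\big(\tau_1|f_1|^2+\ldots+\tau_m|f_m|^2+\tau_{m+1}\big)$$
is K\"ahler. Let $\tau_{m+1}\to0$, then $\tau_m\to0$, and so on down to $\tau_2\to0$.
By continuity along decreasing sequences and King's formula, once $\tau_{k+1}$ has gone
to $0$ the limit of $\theta_\tau^k$ is $N^{-k}[f_1=\ldots=f_k=0]$. This current does
not depend on the remaining parameters. So the iterated limit is the required tuple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:indep}]
We show by induction that $\mathcal G_m=\K_1\times\ldots\times\K_m$. For $m=1$ this is
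Lemma \ref{L:flag}. For $m\geq2$ it suffices, by the induction hypothesis, to prove that
\begin{equation}\label{e:goal}
\big(\theta,\ldots,\theta^{m-1},\,d^{-m}[z_1=\ldots=z_m=0]\big)\in\mathcal G_m
\end{equation}
whenever $\theta\in c_1(L)$ is K\"ahler and $z_1,\ldots,z_m\in H^0(X,L^d)$ have a common
zero set of codimension $m$.

Let $l$ be large. Take sections $t_1,\ldots,t_{m-1}$ of $L^{(l-1)d}$ given by Corollary
\ref{C:smooth}, with all forms equal to $\theta$ and $H=\{z_m=0\}$. For $\delta>0$
define sections of $L^N$, $N=ld$, by
$$f_i=z_mt_i+\delta z_i^l\quad(1\leq i<m),\qquad f_m=z_m^l.$$
The ideals $(f_1,\ldots,f_{m-1},z_m)$ and $(z_1^l,\ldots,z_{m-1}^l,z_m)$ coincide.
Hence Lemma \ref{L:flag} applies, and for every $\delta$
$$N^{-m}[f_1=\ldots=f_m=0]=d^{-m}[z_1=\ldots=z_m=0].$$

Let $k<m$. On $X\setminus H$, the implicit function theorem shows that
$[f_1=\ldots=f_k=0]$ tends to $[t_1=\ldots=t_k=0]$ as $\delta\to0$. Therefore every
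cluster value of $N^{-k}[f_1=\ldots=f_k=0]$ on $X$ dominates $N^{-k}[t_1=\ldots=t_k=0]$,
which has mass $(1-1/l)^kv$. By \eqref{e:M}, such a cluster value is within $C/l$ of
$((l-1)d)^{-k}[t_1=\ldots=t_k=0]$. The latter tends to $\theta^k$ as $l\to\infty$, and
\eqref{e:goal} follows.
\end{proof}

\subsection{Moving a fraction of the mass}

The next result moves a fraction of each power $\theta^m$ to a prescribed place. Its
essential feature is the lower bound for the potential, in which the same small
parameter appears. That truncating a potential with divisorial poles against
different backgrounds gives different Monge-Amp\`ere limits is a familiar
phenomenon, cf.\ \cite{CGZ08}.

\begin{proposition}\label{P:move}
Let $\theta\in c_1(L)$ be K\"ahler, $0<\eps<1$, and $R_m\in\K_m$ for $2\leq m\leq n$.
There are $\theta$-psh functions $w_j\leq0$ with $w_j\to0$ in $L^1(X)$, and smooth
$\theta$-psh functions $\varphi_j$, such that $\eps w_j\leq\varphi_j\leq0$ and
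$$\theta_{\varphi_j}^m\to(1-\eps)^m\theta^m+\big(1-(1-\eps)^m\big)R_m\,,\qquad2\leq m\leq n.$$
\end{proposition}

\begin{proof}
Theorem \ref{T:indep} gives K\"ahler forms $\alpha_j\in c_1(L)$ with $\alpha_j\to\theta$
and $\alpha_j^m\to R_m$ for $m\geq2$. By Corollary \ref{C:smooth}, we can choose
normalized divisors $D_j=N_j^{-1}[s_j=0]$ so close to $\alpha_j$ that
$$D_j\to\theta,\qquad D_j\wedge\alpha_j^{m-1}\to R_m\quad(2\leq m\leq n).$$
Write $D_j=\theta+dd^cw_j$ with $\sup w_j=0$. By compactness of normalized $\theta$-psh
functions, $w_j\to0$ in $L^1$.

Fix $j$, drop it from the notation, and write $\alpha=\theta+dd^c\psi$. It is enough to
find smooth $\theta$-psh functions $\varphi$, with $\eps w\leq\varphi\leq0$, such that
for all $m$ the form $\theta_\varphi^m$ is arbitrarily close to
\begin{equation}\label{e:target}
(1-\eps)^m\theta^m+\big(1-(1-\eps)^m\big)D\wedge\alpha^{m-1}.
\end{equation}

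Let $0<a<\eps$. Take a smooth convex function $\rho$ on $\R$ with $\rho(t)=0$ for
$t\leq-1$ and $\rho(t)=at$ for $t\geq1$. For $B\geq0$ set $\rho_B(t)=\rho(t+B)-aB$, which
decreases to $at$ as $B\to\infty$. Put $w'=w-\psi$ and $g_B=\psi+\rho_B(w')$. The function
$g_B$ is smooth and
\begin{equation}\label{e:gB}
aw+(1-a)\psi\leq g_B\leq M:=\max g_0.
\end{equation}
Outside the divisor $dd^cw'=-\alpha$, and near the divisor $\rho_B(w')$ is constant. Hence
$$\theta_{g_B}=(1-\rho_B')\,\alpha+\rho_B''\,dw'\wedge d^cw'\geq0.$$
Let $\eta=1-(1-a)^m$, and let $\tilde\rho_B$ be the primitive of $1-(1-\rho_B')^m$ that
equals $\eta t$ for large $t$. It decreases to $\eta t$ as $B\to\infty$. Since
$(dw'\wedge d^cw')^2=0$,
\begin{equation}\label{e:gBm}
\theta_{g_B}^m=\big(\alpha+dd^c\tilde\rho_B(w')\big)\wedge\alpha^{m-1}
\to(1-\eta)\alpha^m+\eta\,D\wedge\alpha^{m-1}\quad\text{as }B\to\infty.
\end{equation}

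Let $\widetilde\max$ be a regularized maximum, equal to $\max(x,y)$ when $|x-y|\geq1$.
It satisfies $x\leq\widetilde\max(x,y)\leq\max(x,y+1)$. For $A\geq M+1$ define
$$\varphi=\widetilde\max(\eps w,\,g_B-A).$$
This function is $\theta$-psh and $\eps w\leq\varphi\leq0$. By \eqref{e:gB},
\begin{align*}
\varphi&=\eps w&&\text{on }W_A=\{\eps w>M+1-A\},\\
\varphi&=g_B-A&&\text{on }U_A=\{(\eps-a)w<(1-a)\psi-A-1\}.
\end{align*}
These open sets are disjoint and independent of $B$, and $U_A$ contains the divisor. In
particular $\varphi$ is smooth. On $W_A$ we have $\theta_\varphi=(1-\eps)\theta$. Using
\eqref{e:gBm} on $U_A$, we see that every cluster value of $\theta_\varphi^m$ as
$B\to\infty$ dominates
$$Q=(1-\eps)^m\mathbf 1_{W_A}\theta^m+\big(1-(1-a)^m\big)D\wedge\alpha^{m-1}.$$
So does \eqref{e:target}. Since $\|Q\|\to v$ as $A\to\infty$ and $a\to\eps$, we conclude
by \eqref{e:M}.
\end{proof}

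\begin{corollary}\label{C:K}
(a) The set $\K_m$ is convex.
\\[2pt]
(b) The sets $\K_1$ and $\K_n$ consist of all positive closed currents in $c_1(L)$ and
$c_1(L)^n$ respectively.
\\[2pt]
(c) For every smooth real $(m-1,m-1)$-form $\Psi$, we have $\omega^m+t\,dd^c\Psi\in\K_m$
for all small $t>0$.
\end{corollary}

\begin{proof}
Part (b) follows from Corollary \ref{C:smooth}, together with regularization \cite{BK07}
for $m=1$ and Yau's theorem \cite{Y78} for $m=n$. For $m\geq2$, Proposition \ref{P:move}
shows that $\K_m$ contains the segment joining any $\theta^m$ to any $R_m\in\K_m$. The
forms $\theta^m$ are dense, so (a) follows.

For (c), a partition of unity gives smooth real functions $g_{ik}$ with
$\Psi=\sum_{i=1}^rg_{i1}\,dd^cg_{i2}\wedge\ldots\wedge dd^cg_{im}$. For small $s>0$ and
signs $e_k$, the form $\bigwedge_{k=1}^m(\omega+e_ks\,dd^cg_{ik})$ lies in $\K_m$ by
Corollary \ref{C:smooth}. Its average over $i$ and over the signs with $e_1\cdots e_m=1$
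is $\omega^m+r^{-1}s^m\,dd^c\Psi$.
\end{proof}

\section{Singular metrics with prescribed limit distributions}\label{S:inverse}

We now apply Proposition \ref{P:move} infinitely many times. A single application
changes the Bergman spaces at infinitely many levels $p$, in a way that we do not
compute. The following estimate controls all these levels at once. It is important
that its constant does not depend on $\theta$.

\begin{lemma}\label{L:stab}
Let $\theta\in c_1(L)$ be K\"ahler and $0<\eps\leq1/2$. Let $w\leq0$ and $\varphi$ be
$\theta$-psh, with $\varphi$ smooth and $\eps w-\eps\leq\varphi\leq\eps$. Then for
$1\leq m\leq n$,
$$\|\theta_\varphi^m-\theta^m\|_{-2}\leq C\eps+C\int_{\{w\leq-\eps\}}\theta^m\wedge\omega^{n-m}.$$
\end{lemma}

\begin{proof}
Replacing $w$ by $\max(w,-A)$ with $A$ large, we may assume that $w$ is bounded. Write
$\Omega=\omega^{n-m}$. For bounded $\theta$-psh functions $a,b$ we have the comparison
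principle
$$\int_{\{a<b\}}\theta_b^m\wedge\Omega\leq\int_{\{a\leq b\}}\theta_a^m\wedge\Omega.$$
Indeed, the measure $\theta_{\max(a,b)}^m\wedge\Omega$ has mass $v$. By \cite{BT87} it
equals $\theta_b^m\wedge\Omega$ on $\{a<b\}$ and $\theta_a^m\wedge\Omega$ on $\{a>b\}$.

Take $a=2\eps w$, $b=\varphi-2\eps$, and let $E=\{\varphi\leq-5\eps\}$. On $E$ we have
$a\leq2\varphi+2\eps<b$. On $\{a\leq b\}$ we have $w\leq2\eps w\leq-\eps$. Moreover
$\theta_a^m-(1-2\eps)^m\theta^m$ is positive, with mass at most $2m\eps v$. Thus
$$\int_E\theta_\varphi^m\wedge\Omega\leq\kappa:=2m\eps v+\int_{\{w\leq-\eps\}}\theta^m\wedge\Omega.$$
The function $\varphi'=\max(\varphi,-5\eps)$ equals $\varphi$ on the open set
$X\setminus E$. So \eqref{e:M} gives $\|\theta_\varphi^m-\theta_{\varphi'}^m\|_{-2}\leq C\kappa$.
Finally, $|\varphi'|\leq5\eps$ and
$$\theta_{\varphi'}^m-\theta^m=dd^c\Big(\varphi'\sum_{i=0}^{m-1}\theta_{\varphi'}^i\wedge\theta^{m-1-i}\Big),$$
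whence $\|\theta_{\varphi'}^m-\theta^m\|_{-2}\leq C\eps$.
\end{proof}

We only consider levels $p$ so large that $L^p$ is globally generated. If
$e^{-2pu}\in L^1(X)$, then $b_p(u)$ is smooth, and we set
$$\Gamma_p^m(u)=(\omega+dd^cb_p(u))^m.$$
This is the current $p^{-m}G_p$ for the metric $h^0e^{-2u}$. It depends continuously on
the Gram matrix of a fixed basis of $H^0(X,L^p)$, hence on $e^{-2pu}\in L^1(X)$.

Call $u$ a K\"ahler potential if it is smooth and $\omega_u>0$. We fix $\lambda\in(0,1]$.
The value $\lambda=1$ will give part (a) of Theorem \ref{T:inverse}, and $\lambda<1$
will give part (b).

\begin{proposition}\label{P:step}
Let $u$ be a K\"ahler potential, $0<\eps\leq1/2$, and $R_m\in\K_m$ for $2\leq m\leq n$.
There are an integer $q$ and K\"ahler potentials $u^j\leq u$, $j\geq1$, such that:
\\[2pt]
(a) $u^j\to u$ and $e^{-cu^j}\to e^{-cu}$ in $L^1(X)$, for every $c>0$;
\\[2pt]
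(b) $\big\|\omega_{u^j}^m-(1-\eps)^m\omega_u^m-(1-(1-\eps)^m)R_m\big\|_{-2}\leq C\eps^2$
for all $j$ and $2\leq m\leq n$;
\\[2pt]
(c) $\|\Gamma_p^m(\lambda u^j)-\omega_{\lambda u}^m\|_{-2}\leq C\eps$ for all $j$, all
$p\geq q$ and $1\leq m\leq n$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{P:move} to $\theta=\omega_u$ and set $u^j=u+(1-\eps^2)\varphi_j$. Then
$$u+\eps w_j\leq u^j\leq u,\qquad\omega_{u^j}=\eps^2\theta+(1-\eps^2)\theta_{\varphi_j}\,.$$
Since $w_j\to0$ in $L^1$, the semicontinuity theorem of Demailly and Koll\'ar
\cite[Main Theorem 0.2]{DK01} gives $e^{-cw_j}\to1$ in $L^1$ for every $c>0$. This proves (a).
By \eqref{e:M}, $\|\omega_{u^j}^m-\theta_{\varphi_j}^m\|_{-2}\leq C\eps^2$. So (b) holds
after discarding finitely many $j$.

We have $\omega_{\lambda u^j}\geq\lambda\eps^2\theta$, and this K\"ahler form does not depend
on $j$. By Lemma \ref{L:Berg} and the monotonicity of $b_p$, there is $q$ such that for all
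$p\geq q$ and all $j$,
$$\lambda u+\eps\lambda w_j-\eps\leq\lambda u^j-\eps\leq b_p(\lambda u^j)\leq b_p(\lambda u)\leq\lambda u+\eps.$$
The functions $\lambda w_j$ and $b_p(\lambda u^j)-\lambda u$ are $\omega_{\lambda u}$-psh.
Lemma \ref{L:stab} therefore yields
$$\|\Gamma_p^m(\lambda u^j)-\omega_{\lambda u}^m\|_{-2}\leq
C\eps+C\int_{\{\lambda w_j\leq-\eps\}}\omega_{\lambda u}^m\wedge\omega^{n-m}.$$
The integral does not depend on $p$ and tends to $0$ as $j\to\infty$. Discarding finitely
many $j$ once more, we get (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inverse}]
Let $\mathcal C$ and $\mathcal U$ be as in (a). Since $\mathcal C$ is compact and connected,
there is a sequence $R^k=(R_2^k,\ldots,R_n^k)\in\mathcal C$ whose cluster set is $\mathcal C$
and such that
$$\delta_k:=\max_m\|R_m^{k+1}-R_m^k\|_{-2}\to0.$$
To obtain it, concatenate for $i=1,2,\ldots$ finite chains that have steps at most $1/i$ and
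are $1/i$-dense in $\mathcal C$. Put $\eps_k=\min\{1/2,\max(\sqrt{\delta_k},1/k)\}$. Then
$\eps_k\to0$, $\sum\eps_k=\infty$, and $\delta_k\leq\eps_k^2$ for large $k$.

\smallskip
\emph{Construction of the metric.} Choose a K\"ahler potential $u_1$ with
$\omega_{u_1}\in\mathcal U$. Choose $\delta>0$ such that $\omega_u\in\mathcal U$ for every
$\omega$-psh function $u$ with $\|u-u_1\|_{L^1}\leq\delta$.

Given $u_k$, apply Proposition \ref{P:step} to $u_k,\eps_k,R^k$. Pick an integer $p_k\geq q$
larger than those picked before. Then take $u_{k+1}=u^j$, with $j$ so large that
$\|u_{k+1}-u_k\|_{L^1}\leq2^{-k}\delta$ and that for all $p\leq p_k$ and all $m$
\begin{equation}\label{e:low}
\|e^{-2p\lambda u_{k+1}}-e^{-2p\lambda u_k}\|_{L^1}\leq2^{-k},\qquad
\|\Gamma_p^m(\lambda u_{k+1})-\Gamma_p^m(\lambda u_k)\|_{-2}\leq2^{-k}.
\end{equation}
This is possible by Proposition \ref{P:step}(a), as only finitely many levels are involved.

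The sequence $u_k$ decreases to an $\omega$-psh function $u$ with $\omega_u\in\mathcal U$.
Define $h=h^0e^{-2\lambda u}$. By \eqref{e:low}, $e^{-2p\lambda u_k}\to e^{-2p\lambda u}$ in
$L^1$ for each $p$. In particular $e^{-cu}$ is integrable for every $c>0$, so $h$ has zero
Lelong numbers. Also $\Gamma_p^m(\lambda u_k)\to\Gamma_p^m(\lambda u)$ as $k\to\infty$.

\smallskip
\emph{The Fubini-Study currents of $h$.} Let $p_k\leq p\leq p_{k+1}$. Summing \eqref{e:low}
over the indices $\geq k+1$ gives
$\|\Gamma_p^m(\lambda u)-\Gamma_p^m(\lambda u_{k+1})\|_{-2}\leq2^{-k}$. Together with
Proposition \ref{P:step}(c), this yields
\begin{equation}\label{e:all}
\|\Gamma_p^m(\lambda u)-\omega_{\lambda u_k}^m\|_{-2}\leq C\eps_k+2^{-k},
\qquad p_k\leq p\leq p_{k+1},\ \ 1\leq m\leq n.
\end{equation}
By Proposition \ref{P:var} with $\psi=1$, almost surely $Z_p^m-\Gamma_p^m(\lambda u)\to0$ for
all $m$. So \eqref{e:all} shows that almost surely $(Z_p^1,\ldots,Z_p^n)$ has the same cluster
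set as $(\omega_{\lambda u_k},\ldots,\omega_{\lambda u_k}^n)$.

\smallskip
\emph{The cluster set.} Let $e_k=\max_{m\geq2}\|\omega_{u_k}^m-R_m^k\|_{-2}$. Proposition
\ref{P:step}(b) gives
$$e_{k+1}\leq(1-\eps_k)e_k+C\eps_k^2+\delta_k\,.$$
Given $\tau>0$, it follows that $(e_{k+1}-\tau)^+\leq(1-\eps_k)(e_k-\tau)^+$ for large $k$. As
$\sum\eps_k=\infty$, we conclude that $e_k\to0$. Hence the cluster set of
$(\omega_{u_k},\ldots,\omega_{u_k}^n)$ is $\{\omega_u\}\times\mathcal C$. For $\lambda=1$ this
proves (a).

For (b), take $\lambda=1-\eps$, so that $c_1(L,h)\geq\eps\omega$. Take
$\mathcal C=\K_2\times\ldots\times\K_n$, which is connected by Corollary \ref{C:K}. Since
$\omega_{\lambda u_k}=\eps\omega+\lambda\omega_{u_k}$, almost surely the cluster values of
$Z_p^m$ are all the currents
$$\sum_{i=0}^m\binom mi\lambda^i\eps^{m-i}R_i\wedge\omega^{m-i},\qquad
R_0=1,\quad R_1=\omega_u,\quad R_i\in\K_i\ \ (i\geq2).$$
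For $m\geq2$ we can vary $R_m$ alone, so there is more than one cluster value.
\end{proof}

\section{Algebraic cycles in projective space}\label{S:Pn}

It remains to show that every subvariety of $\P^n$ is asymptotically a complete
intersection. The equations below are a variant of Cayley's monoidal construction. Taking
high powers to make the residual part negligible is reminiscent of the use of Frobenius by
Cowsik and Nori \cite{CN78}.

\begin{proof}[Proof of Theorem \ref{T:Pn}]
By Corollary \ref{C:K}(a), the first assertion reduces to showing that $[V]/d\in\K_m$ for
every irreducible $V$ of codimension $m$ and degree $d$.

Choose general homogeneous coordinates $(x,y)=(x_0,\ldots,x_{n-m},y_1,\ldots,y_m)$. Then $V$
misses $\{x=0\}$. Over a dense Zariski open set $U\subset\P^{n-m}$, it is an unramified
covering with local sheets $y=y^{(a)}(x)$, $1\leq a\leq d$, whose first coordinates
$y_1^{(a)}(x)$ are distinct. For $N\geq1$ set
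$$F_1=\prod_{a=1}^d\big(y_1-y_1^{(a)}(x)\big),\qquad
F_i=\sum_{a=1}^d\big(y_i-y_i^{(a)}(x)\big)^N\prod_{b\neq a}\big(y_1-y_1^{(b)}(x)\big)\quad(2\leq i\leq m).$$
These expressions are symmetric in the sheets and homogeneous, and $|y^{(a)}(x)|/|x|$ is
bounded. By Riemann's extension theorem they are homogeneous polynomials, of degrees $d$ and
$e=N+d-1$ respectively.

Let $\Omega$ be the set of points with $x\neq0$ and $[x]\in U$. Near a point of $\Omega$ where
$y_1=y_1^{(a)}(x)$, the ideal $(F_1,\ldots,F_m)$ is generated by
$$y_1-y_1^{(a)},\quad(y_2-y_2^{(a)})^N,\quad\ldots,\quad(y_m-y_m^{(a)})^N.$$
So the components of $f=(F_1^e,F_2^d,\ldots,F_m^d)$ all have degree $de$, and on $\Omega$ they
cut out $V$ with multiplicity $e\,(dN)^{m-1}$. Consider the K\"ahler forms
$$\theta_\tau=\omega+\frac1{2de}\,dd^c\log(|f|^2+\tau),\qquad\tau>0.$$
By King's formula, $\theta_\tau^m\to(N/e)^{m-1}[V]/d$ on $\Omega$ as $\tau\to0$. The current
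$[V]$ has no mass outside $\Omega$. Hence any cluster value of $\theta_\tau^m$ on $\P^n$ is an
element of $\K_m$ which dominates $(N/e)^{m-1}[V]/d$. Letting $N\to\infty$ and using
\eqref{e:M}, we get $[V]/d\in\K_m$.

Thus (i) means that $R\in\K_m$. This is equivalent to (ii) by Theorem \ref{T:indep}, and it
implies (iii) by Theorem \ref{T:inverse}. Finally (iii) implies (i), since $Z_p^m$ is an
effective algebraic cycle with real coefficients.
\end{proof}

\medskip

We end with some examples.

\smallskip
\noindent
(1) Let $L$ be ample, and let $\varphi_1,\ldots,\varphi_m$ belong to the full mass class
$\mathcal E(X,\omega)$, with $T_k=\omega+dd^c\varphi_k\geq\eps\omega$. Then $\|T\|=v$ by
\cite[Section 2]{BEGZ10}, while $\mu\leq v$ by \eqref{e:massJ} with $c=1$. Theorem
\ref{T:direct} gives equidistribution on all of $X$, in every codimension. The poles may be
dense, and they may be the same for all the metrics.

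\smallskip
\noindent
(2) Let $\nu$ be any probability measure on a polarized manifold of dimension $n\geq2$. By
Theorem \ref{T:inverse} and Corollary \ref{C:K}(b), there is a positively curved metric for
which the empirical measure of the common zeros of $n$ random sections tends almost surely to
$\nu$. There is also one for which these empirical measures are almost surely dense among all
probability measures.

\smallskip
\noindent
(3) In $\P^3$, let $V$ be a twisted cubic and let $x\notin V$. There is a positively curved
metric on $\mathcal O(1)$, with curvature as close as we like to the Fubini-Study form in the
weak topology, such that almost surely $Z_p^2\to[V]/3$ and $Z_p^3\to\delta_x$. The curve cut
out by two random surfaces concentrates on $V$, while most of its intersection points with a
third surface go to $x$.

\smallskip
\noindent
(4) Let $V\subset\P^4$ be the union of two planes meeting at one point. By Hartshorne's
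connectedness theorem \cite{H62}, $V$ is not a set-theoretic complete intersection.
Nevertheless, for a suitable metric, the smooth connected surfaces cut out by two random
sections converge almost surely, after normalization, to $[V]/2$.

\end{document}
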